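\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\mpl}{\operatorname{mpl}}
\newcommand{\Prob}{\operatorname{Pr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{The isoclinism invariants of skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Letourmy and Vendramin proved that isoclinism of skew braces preserves right nilpotency. We determine all the first-order properties that it preserves, and we show that the probabilities of systems of commutator equations determine the isoclinism class of a finite skew brace. Both results hold for $n$-isoclinism of arbitrary skew braces, and for isoclinism relative to any set of words. We find the exact range in which the right nilpotency class is preserved, and the multipermutation levels that occur in each isoclinism class of solutions to the Yang--Baxter equation.
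\end{abstract}

\maketitle

\section{Introduction}

Skew braces \cite{Rump,GV} are the algebraic structures behind non-degenerate set-theoretic solutions to the Yang--Baxter equation (YBE). Every such solution can be constructed from its permutation skew brace \cite{Bachiller}. One would therefore like to sort skew braces into manageable families and to know what is constant on each family.

For groups this is the role of Hall's isoclinism, and of the more general isologism attached to a set of words \cite{Hall,Hall2}. Letourmy and Vendramin \cite{LV} carried isoclinism over to skew braces. They proved that it preserves right nilpotency, and deduced that the multipermutation property of a finite solution depends only on the isoclinism class of its permutation skew brace. Other invariants have been found one at a time: being trivial or two-sided \cite{LV}, being bi-skew, $\lambda$-homomorphic or inner \cite{Caranti}, and the commuting probability \cite{MY}.

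Higher isoclinism is more delicate, because iterated star products need not be well defined modulo the $n$-th annihilator. Kanrar, Roelants and Yadav \cite{KRY} defined $n$-isoclinism on a subclass of skew braces where this difficulty is absent, and showed that several kinds of nilpotency are invariant. Arai and Tsang \cite{AT} proposed to use verbal and marginal substructures instead. This gives a relation, $W$-isoclinism, for every set of words $W$, and it is the setting that we adopt.

In this work we describe all the invariants at once. We prove that a first-order property is invariant under $W$-isoclinism if and only if it can be expressed using only equations $w=0$ with $w$ built from values of $W$ (Theorem~\ref{thm:FO}). For ordinary isoclinism, these are the equations in which each variable has the same signed number of occurrences on both sides. Two finite skew braces are $W$-isoclinic if and only if every finite system of such equations holds with the same probability in both (Theorem~\ref{thm:finite}). Single equations are not enough (Example~\ref{exa:codes}).

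For right nilpotency, one word suffices. Isoclinism relative to the left-normed star product of $n+1$ variables preserves the condition $A^{(k+1)}=0$ for every $k\geq n$, and this range is optimal (Theorem~\ref{thm:right}). We also prove that iterated commutator words generate the lower central series of every skew brace (Theorem~\ref{thm:gamma}), so that our results apply to $n$-isoclinism with no restriction on the skew braces. In Section~\ref{section:YB} we compute the set of multipermutation levels in each isoclinism class of solutions, finite or not (Theorem~\ref{thm:YB}).

Two isoclinic skew braces embed in a third one isoclinic to both \cite[Theorem C]{KRY}, and for $n=1$ this gives another route to the invariance of identities. We show that this embedding theorem fails for every $n\geq2$ (Theorem~\ref{thm:embedding}). We work with common covers instead, as one does for groups \cite{Bioch,Hekster}. The proof of Theorem~\ref{thm:FO} is modelled on the preservation arguments of logic without equality \cite{CDJ}, and Theorem~\ref{thm:finite} is in the spirit of Lov\'asz's homomorphism counting theorem \cite{Lovasz}.

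\section{Higher isoclinism of skew braces}

A \emph{skew brace} is a set $A$ carrying two group structures $A_+$ and $A_\circ$ related by $a\circ(b+c)=a\circ b-a+a\circ c$. We write $a'$ for the inverse of $a$ in $A_\circ$, and
\[
\lambda_a(b)=-a+a\circ b,\qquad a*b=\lambda_a(b)-b,\qquad [a,b]_+=a+b-a-b.
\]
The subgroups of $A_+$ and $A_\circ$ generated by a subset $T$ are $\langle T\rangle_+$ and $\langle T\rangle_\circ$. Since $\lambda$ is an action of $A_\circ$ by automorphisms of $A_+$, a $\lambda$-invariant subgroup of $A_+$ is a subgroup of $A_\circ$, and
\begin{gather}
\label{eq:cocycle}
(a\circ b)*c=a*\lambda_b(c)+b*c,\qquad a'*c=-(a*\lambda_{a'}(c)),\\
\label{eq:equivariant}
\lambda_c(a*b)=(c\circ a\circ c')*\lambda_c(b).
\end{gather}
By \eqref{eq:cocycle}, for every subgroup $L$ of $A_+$,
\begin{equation}
\label{eq:subgroup}
\{a\in A: a*b\in L\text{ for all }b\in A\}\ \text{ is a subgroup of }A_\circ.
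\end{equation}

We use the standard series \cite{CSV,BJ}. Put $A^{(1)}=A^1=\Gamma_1(A)=A$ and
\begin{align*}
A^{(k+1)}&=\langle u*b:u\in A^{(k)},\ b\in A\rangle_+,\qquad
A^{k+1}=\langle b*u:u\in A^{k},\ b\in A\rangle_+,\\
\Gamma_{k+1}(A)&=\langle u*b,\ b*u,\ [u,b]_+:u\in\Gamma_k(A),\ b\in A\rangle_+.
\end{align*}
Put $\Soc_0(A)=\Ann_0(A)=0$ and
\begin{align*}
\Soc_{k+1}(A)&=\{a: a*b,\ [a,b]_+\in\Soc_k(A)\text{ for all }b\in A\},\\
\Ann_{k+1}(A)&=\{a: a*b,\ b*a,\ [a,b]_+\in\Ann_k(A)\text{ for all }b\in A\}.
\end{align*}
All these terms, except possibly the $A^k$, are ideals. One says that $A$ is \emph{right nilpotent} if $A^{(k)}=0$ for some $k$.

A \emph{word} is an element of the free skew brace $F$ on $x_0,x_1,\dots$. For a set of words $W$, let $W(A)$ be the sub skew brace of $A$ generated by the values of the words of $W$. The elements of $W(F)$ will be called \emph{$W$-words}. Substituting words for the variables of a $W$-word gives a $W$-word, and $W(A)$ is the set of values of $W$-words in $A$.

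An ideal $N$ of $A$ is \emph{marginal} if $w(\mathbf a)=w(\mathbf b)$ whenever $w\in W$ and the tuples $\mathbf a$ and $\mathbf b$ are congruent modulo $N$. The same then holds for all $W$-words. A sum of marginal ideals is marginal, so there is a largest marginal ideal $M_W(A)$. We write $\overline A=A/M_W(A)$. In the language of \cite{AT}, $W(A)$ is the verbal sub skew brace and $M_W(A)$ is the core of the marginal left ideal.

\begin{defn}
Two skew braces $A$ and $B$ are \emph{$W$-isoclinic} if there are isomorphisms $\xi\colon\overline A\to\overline B$ and $\theta\colon W(A)\to W(B)$ such that $\theta(w(\mathbf a))=w(\mathbf b)$ whenever $w\in W$ and $\xi(\overline{\mathbf a})=\overline{\mathbf b}$. A \emph{$W$-cover} of $A$ is a surjective homomorphism $C\to A$ that is injective on $W(C)$.
\end{defn}

Clearly $W$-isoclinism is an equivalence relation. The next result is the fibre product construction of group theory \cite{Bioch,Hekster}. For $n$-isoclinism of symmetric skew braces, see \cite[Theorem B]{KRY}.

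\begin{pro}
\label{pro:cover}
For skew braces $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are $W$-isoclinic.
\item There are generating families $(a_i)_{i\in I}$ of $A$ and $(b_i)_{i\in I}$ of $B$ such that
\[
w(a_{i_1},\dots,a_{i_d})=0\iff w(b_{i_1},\dots,b_{i_d})=0
\]
for all $W$-words $w$ and all $i_1,\dots,i_d\in I$.
\item There are $W$-covers $C\to A$ and $C\to B$ with the same domain.
\end{enumerate}
\end{pro}

\begin{proof}
Assume (1). As $\xi$ and $\theta$ are homomorphisms, the relation $\theta(w(\mathbf a))=w(\mathbf b)$ extends from $W$ to all $W$-words. So (2) holds for the families indexed by the pairs $(a,b)$ with $\xi(\overline a)=\overline b$.

Assume (2), and let $C$ be the sub skew brace of $A\times B$ generated by the pairs $(a_i,b_i)$. Every element of $W(C)$ is the value of a $W$-word at these pairs. Hence one of its coordinates vanishes if and only if the other does, and both projections are $W$-covers.

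Finally, let $p\colon C\to A$ be a $W$-cover. It restricts to an isomorphism $W(C)\to W(A)$. The image of a marginal ideal is marginal because $p$ is surjective. The preimage of a marginal ideal is marginal because $p$ is injective on $W(C)$. Thus $M_W(C)=p^{-1}(M_W(A))$, and $p$ induces a $W$-isoclinism from $C$ to $A$. So (3) implies (1).
\end{proof}

\begin{lem}
\label{lem:sub}
Let $H$ be a sub skew brace of $A$.
\begin{enumerate}
\item If $H+M_W(A)=A$, then $H$ and $A$ are $W$-isoclinic.
\item One has $|\overline H|\leq|\overline A|$. If these are equal and finite, then $H+M_W(A)=A$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Proposition~\ref{pro:cover} to the pairs $(h,a)\in H\times A$ that are congruent modulo $M_W(A)$. For (2), note that $H\cap M_W(A)$ is marginal in $H$, so that $|\overline H|\leq|H/(H\cap M_W(A))|\leq|\overline A|$.
\end{proof}

\begin{defn}
Let $W_0=\{x_0\}$ and
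\[
W_{n+1}=\{w*x_{n+1},\ x_{n+1}*w,\ [w,x_{n+1}]_+ : w\in W_n\}.
\]
For $n\geq1$, we say \emph{$n$-isoclinic} instead of $W_n$-isoclinic.
\end{defn}

Iterated words of this kind were introduced in \cite{KRY}. There the subgroups they generate are shown to lie in the terms of the lower central series, and equality appears as a hypothesis \cite[Theorem E]{KRY}. We now prove equality for the sets $W_n$. The corresponding statement for the left series and right-normed star products is false \cite{Tsang}.

\begin{notation}
For $T\subseteq A$, let $\delta(T)=\{b*t,\ [t,b]_+:t\in T,\ b\in A\}$.
\end{notation}

\begin{lem}
\label{lem:generation}
Let $T$ be a subset of a skew brace $A$.
\begin{enumerate}
\item If $T$ is $\lambda$-invariant, then $\langle T\rangle_+=\langle T\rangle_\circ$.
\item If $\delta(T)\subseteq T$, then $\langle T\rangle_+$ is $\lambda$-invariant and normal in $A_+$.
\item If $N$ is normal in $A_+$ and $\delta(T)\subseteq N$, then $\delta(\langle T\rangle_+)\subseteq N$.
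\end{enumerate}
\end{lem}

\begin{proof}
In (1), $\langle T\rangle_+$ is $\lambda$-invariant, so it contains $\langle T\rangle_\circ$. For $a\in A$ and $t\in T$ we have $a+t=a\circ\lambda_{a'}(t)$. Hence $a\in\langle T\rangle_\circ$ if and only if $a+t\in\langle T\rangle_\circ$, which gives the other inclusion. Claim (2) follows from $\lambda_b(t)=b*t+t$ and $b+t-b=-[t,b]_++t$. In (3), both $\lambda_b$ and additive conjugation by $b$ agree with the identity modulo $N$ on $T$, and therefore on $\langle T\rangle_+$.
\end{proof}

\begin{thm}
\label{thm:gamma}
Let $A$ be a skew brace and $S_n$ be the set of values in $A$ of the words of $W_n$. Then $\Gamma_{n+1}(A)=\langle S_n\rangle_+=\langle S_n\rangle_\circ$. In particular, $W_n(A)=\Gamma_{n+1}(A)$.
\end{thm}

\begin{proof}
By induction, $\delta(S_n)\subseteq S_{n+1}\subseteq S_n$ and $\delta^n(A)\subseteq S_n$. Fix $n$ and put
\[
T_j=\delta^j(S_n)\cup\delta^n(A),\qquad P_j=\langle T_j\rangle_+ .
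\]
Then $T_0=S_n$, $T_n=\delta^n(A)$ and $\delta(T_j)\subseteq T_{j+1}\subseteq T_j$. By Lemma~\ref{lem:generation}(2), each $P_j$ is a normal subgroup of $A_+$ and a subgroup of $A_\circ$.

We show that $P_j=\langle T_j\rangle_\circ$ by descending induction on $j\leq n$. The set $T_n$ is $\lambda$-invariant by \eqref{eq:equivariant}, so the case $j=n$ is Lemma~\ref{lem:generation}(1). Let $j<n$. By Lemma~\ref{lem:generation}(3), $a\circ b=a+\lambda_a(b)\equiv a+b$ modulo $P_{j+1}$ for all $a,b\in P_j$. Thus the quotient map $(P_j,\circ)\to(P_j,+)/P_{j+1}$ is a group homomorphism. Its kernel is $P_{j+1}=\langle T_{j+1}\rangle_\circ$, and it sends $T_j$ to a generating set. Hence $P_j=\langle T_j\rangle_\circ$. For $j=0$ we obtain $\langle S_n\rangle_+=\langle S_n\rangle_\circ$.

Call this subgroup $L_n$. Then $L_0=\Gamma_1(A)$. Assume that $L_n=\Gamma_{n+1}(A)$. Clearly $L_{n+1}\subseteq\Gamma_{n+2}(A)$. Lemma~\ref{lem:generation}(3) gives $\delta(L_n)\subseteq L_{n+1}$. Since $L_n=\langle S_n\rangle_\circ$, \eqref{eq:subgroup} gives $u*b\in L_{n+1}$ for all $u\in L_n$ and $b\in A$. Therefore $L_{n+1}=\Gamma_{n+2}(A)$.
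\end{proof}

\begin{rem}
\label{rem:compare}
An element $a$ lies in $\Ann_n(A)$ if and only if $w(a,b_1,\dots,b_n)=0$ for all $w\in W_n$ and all $b_i\in A$. Hence $M_{W_n}(A)\subseteq\Ann_n(A)$, with equality precisely when the words of $W_n$ are well defined modulo $\Ann_n(A)$. Equality always holds for $n=1$ by \cite[Lemma 2.6]{LV}, so $1$-isoclinism is the isoclinism of \cite{LV}. It also holds for trivial skew braces, where one recovers $n$-isoclinism of groups. It can fail for $n=2$, see \cite[\S3.2]{AT}.
\end{rem}

Covers cannot be replaced by embeddings when $n\geq2$.

\begin{thm}
\label{thm:embedding}
For every $n\geq2$ there are finite $n$-isoclinic trivial skew braces $A$ and $B$ such that no skew brace $R$ contains copies of both with
\[
R=A+\Ann_n(R)=B+\Ann_n(R).
\]
In particular, no skew brace $n$-isoclinic to them contains both.
\end{thm}

\begin{proof}
In this proof groups are written multiplicatively, commutators are left-normed, and $\gamma_i$ and $\zeta_i$ denote the lower and upper central series. In any group, $[g_0,\dots,g_n]$ depends only on the classes of its entries modulo $\zeta_n$. Let
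\[
A=\langle x,y\mid x^2=y^{2^{n+1}}=(xy)^2=1\rangle,\qquad B=V\rtimes\langle g\rangle,
\]
where $V$ is the additive group of $\F_2[t]/(t^{n+1})$ and $g$ is multiplication by $1+t$. Let $v\in V$ be the class of the constant polynomial $1$, so that $B=\langle g,v\rangle$.

For $i\geq1$ we have $\gamma_{i+1}(A)=\langle y^{2^i}\rangle$ and $\gamma_{i+1}(B)=t^iV$. So both groups are $2$-groups of class $n+1$ with $\gamma_{n+1}$ of order two. Hence $[g_0,\dots,g_n]$ is a multilinear form on the Frattini quotient $\F_2^2$. Evaluating on the bases $(x,y)$ and $(g,v)$, we find in both cases the form
\[
\det(e_0,e_1)\,\ell(e_2)\cdots\ell(e_n),
\]
where $\ell$ is the first coordinate. Thus $\zeta_n$ is the Frattini subgroup in both groups, and $A$ and $B$ are $n$-isoclinic.

Suppose that $R$ exists. Since $\Ann_n(R)\subseteq\zeta_n(R_+)$, every coset of $\zeta_n(R_+)$ meets both $A$ and $B$. As $\ell(v)=0$, it follows that
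\begin{equation}
\label{eq:v}
[g_0,\dots,g_{n-1},v]=1\quad\text{for all }g_i\in R_+.
\end{equation}
Choose $a\in A$ congruent to $v$ modulo $\zeta_n(R_+)$. Then $\ell(a)=0$ by \eqref{eq:v}. Moreover $a\notin\zeta_n(A)$, because $[v,g,\dots,g]\neq1$. So $a\equiv y$ modulo $\zeta_n(A)$, and
\[
[x,v,x,\dots,x]=[x,y,x,\dots,x]\neq1,\qquad [x,v,v,\dots,v]=1 .
\]
But $x$ and $v$ are involutions, so both invert $c=[x,v]$. Hence $[x,v,x,\dots,x]$ and $[x,v,v,\dots,v]$ both equal $c^{2^{n-1}}$, a contradiction. The last claim follows from Lemma~\ref{lem:sub}(2) and Remark~\ref{rem:compare}.
\end{proof}

Trivial skew braces are symmetric, so \cite[Theorem D]{KRY} cannot hold as stated in the arXiv version. The examples are groups, and thus they also bear on the embedding problem studied in \cite{vdW}.

\section{Isoclinism invariants}

\begin{notation}
Let $r_0=x_0$ and $r_{k+1}=r_k*x_{k+1}$. Note that $r_k\in W_k$.
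\end{notation}

Arai and Tsang \cite{AT} ask whether the values of $r_k$ generate $A^{(k+1)}$ as a sub skew brace. We do not settle this question. The next lemma shows that they generate it as an ideal, which is all we need.

\begin{lem}
\label{lem:right}
One has $A^{(k+1)}=0$ if and only if $A$ satisfies the identity $r_k=0$.
\end{lem}

\begin{proof}
Let $K_0=0$ and $K_{j+1}=\{a:a*b\in K_j\text{ for all }b\in A\}$, so that $K_j\subseteq K_{j+1}$. We claim that $K_j$ is a sub skew brace and that $K_j+b\subseteq K_j\circ b$ for all $b\in A$. Assume this for $j$. By \eqref{eq:subgroup}, $K_{j+1}$ is a subgroup of $A_\circ$. For $a\in K_{j+1}$ and $b\in A$,
\begin{align*}
a+b&=a\circ(a'*b+b)\in a\circ K_j\circ b\subseteq K_{j+1}\circ b,\\
-a&=a*a'+a'\in K_j\circ a'\subseteq K_{j+1}.
\end{align*}
This proves the claim for $j+1$.

If $A$ satisfies $r_k=0$, then $A=K_k$. As the $K_j$ are additive subgroups, induction gives $A^{(i+1)}\subseteq K_{k-i}$ for $0\leq i\leq k$. Hence $A^{(k+1)}=0$. The converse is clear.
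\end{proof}

\begin{thm}
\label{thm:right}
Let $W$ be a set of words.
\begin{enumerate}
\item Assume that $r_n$ is a $W$-word, as it is for $W=W_n$ and for $W=\{r_n\}$. If $A$ and $B$ are $W$-isoclinic and $k\geq n$, then $A^{(k+1)}=0$ if and only if $B^{(k+1)}=0$. In particular, $A$ is right nilpotent if and only if $B$ is.
\item Assume that $W(F)$ is an ideal of $F$. Then $W$-isoclinism preserves right nilpotency if and only if some $r_n$ is a $W$-word.
\end{enumerate}
\end{thm}

\begin{proof}
For $k\geq n$, the word $r_k=r_n(r_{k-n},x_{k-n+1},\dots,x_k)$ is a $W$-word. If $C\to A$ is a $W$-cover, then a $W$-word vanishes identically on $C$ if and only if it does on $A$. So (1) follows from Proposition~\ref{pro:cover} and Lemma~\ref{lem:right}.

In (2), the skew brace $F/W(F)$ is $W$-isoclinic to $0$. If right nilpotency is preserved, then $F/W(F)$ is right nilpotent, and so some $r_n$ lies in $W(F)$. The converse is (1).
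\end{proof}

The case $n=1$ strengthens \cite[Theorem 3.4]{LV}: no compatibility with additive commutators is required.

\begin{exa}
\label{exa:cyclic}
Let $N_k$ be $\Z/2^k\Z$ with $a\circ b=a+b+2ab$. For $0\leq j\leq k$,
\[
N_k^{(j+1)}=\Gamma_{j+1}(N_k)=2^jN_k,\qquad \Soc_j(N_k)=2^{k-j}N_k.
\]
Thus $N_n$ is $n$-isoclinic to $0$, while $N_n^{(n)}\neq0$. The range $k\geq n$ in Theorem~\ref{thm:right} is therefore optimal, even for $W=W_n$.
\end{exa}

Under $n$-isoclinism, the terms of the series themselves are preserved.

\begin{pro}
\label{pro:series}
Let $A$ and $B$ be $n$-isoclinic and $k\geq n$. Then $A$ and $B$ are $k$-isoclinic, and
\[
A^{(k+1)}\simeq B^{(k+1)},\qquad A^{k+1}\simeq B^{k+1},\qquad A/\Soc_k(A)\simeq B/\Soc_k(B).
\]
\end{pro}

\begin{proof}
By Proposition~\ref{pro:cover}, it is enough to compare $C$ with $A$ for a $W_n$-cover $p\colon C\to A$. By Theorem~\ref{thm:gamma}, $p$ is injective on $\Gamma_{k+1}(C)$, so it is a $W_k$-cover. This ideal contains $C^{(k+1)}$ and $C^{k+1}$, which $p$ maps onto $A^{(k+1)}$ and $A^{k+1}$. Finally, $c\in\Soc_k(C)$ if and only if $w(c,c_1,\dots,c_k)=0$ for all $c_i\in C$ and all $w\in W_k$ built without the steps $u\mapsto x_i*u$. Hence $\Soc_k(C)=p^{-1}(\Soc_k(A))$.
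\end{proof}

We now turn to arbitrary first-order properties, in the language $\{+,-,\circ,{}',0\}$.

\begin{defn}
A \emph{$W$-formula} is a first-order formula all of whose atomic subformulas have the form $w=0$ with $w$ a $W$-word. A \emph{$W$-sentence} is a $W$-formula with no free variables.
\end{defn}

\begin{lem}
\label{lem:elementary}
Two skew braces satisfy the same $W$-sentences if and only if they have $W$-isoclinic elementary extensions.
\end{lem}

\begin{proof}
Let $p\colon C\to A$ be a $W$-cover. A $W$-formula holds at a tuple $\mathbf c$ of $C$ if and only if it holds at $p(\mathbf c)$. This follows by induction on the formula, using injectivity on $W(C)$ for atomic formulas and surjectivity for quantifiers. By Proposition~\ref{pro:cover}, $W$-isoclinic skew braces satisfy the same $W$-sentences. This gives one implication.

Conversely, let $A$ and $B$ satisfy the same $W$-sentences. Say that two families $\mathbf a$ in $A$ and $\mathbf b$ in $B$, with the same index set, are \emph{matched} if they satisfy the same $W$-formulas. The empty families are matched. Let $\mathbf a$ and $\mathbf b$ be matched, and let $\mathbf e$ enumerate $A$. Consider the formulas $\varphi(\mathbf b,\mathbf y)$, where $\varphi$ is a $W$-formula such that $\varphi(\mathbf a,\mathbf e)$ holds in $A$. This set is closed under conjunction. Each of its members is satisfiable in $B$, because $\exists\mathbf y\,\varphi$ is a $W$-formula. By compactness, the set is realized by a family $\mathbf f$ in an elementary extension of $B$. Since $W$-formulas are closed under negation, $(\mathbf a,\mathbf e)$ and $(\mathbf b,\mathbf f)$ are matched.

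Repeat this step countably many times, alternating the two sides, and take the unions of the two elementary chains. We obtain elementary extensions of $A$ and $B$ that are enumerated by matched families. They are $W$-isoclinic by Proposition~\ref{pro:cover}.
\end{proof}

\begin{thm}
\label{thm:FO}
Let $W$ be a set of words and $\mathcal K$ be the class of skew braces satisfying a set $T$ of first-order sentences. Then $\mathcal K$ is closed under $W$-isoclinism if and only if it can be defined, among skew braces, by $W$-sentences. If $T$ is finite, one $W$-sentence suffices.
\end{thm}

\begin{proof}
A class defined by $W$-sentences is closed by Lemma~\ref{lem:elementary}. Assume that $\mathcal K$ is closed, and let $T_W$ be the set of $W$-sentences true in all members of $\mathcal K$. Let $B$ be a skew brace satisfying $T_W$.

If a $W$-sentence $\varphi$ holds in $B$, then $\neg\varphi\notin T_W$, so $\varphi$ holds in some member of $\mathcal K$. By compactness, some $A\in\mathcal K$ satisfies all the $W$-sentences true in $B$. Then $A$ and $B$ satisfy the same $W$-sentences, so they have $W$-isoclinic elementary extensions $A^*$ and $B^*$. Now $A^*\in\mathcal K$, hence $B^*\in\mathcal K$, and hence $B\in\mathcal K$. Thus $T_W$ defines $\mathcal K$. If $T$ is finite, then by compactness it follows from finitely many members of $T_W$, and we take their conjunction.
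\end{proof}

For varieties, the $W$-sentences can be taken to be identities.

\begin{pro}
A variety of skew braces is closed under $W$-isoclinism if and only if it can be defined by identities $w=0$ with $w$ a $W$-word. It is closed under $n$-isoclinism if and only if it contains every skew brace $A$ with $\Gamma_{n+1}(A)=0$.
\end{pro}

\begin{proof}
Such identities are preserved by Lemma~\ref{lem:elementary}. Conversely, let the variety be closed, let $I$ be the ideal of $F$ formed by its identities, and let $J$ be the ideal generated by $I\cap W(F)$. Then $J\cap W(F)=I\cap W(F)$, so $F/J$ and $F/I$ are $W$-isoclinic by Proposition~\ref{pro:cover}. Hence $F/J$ lies in the variety and $I=J$. This means that the identities in $I\cap W(F)$ define the variety.

A skew brace with $\Gamma_{n+1}(A)=0$ is $n$-isoclinic to $0$, so it lies in every variety closed under $n$-isoclinism. Conversely, if a variety contains $F/\Gamma_{n+1}(F)$, then its identities are $W_n$-words by Theorem~\ref{thm:gamma}.
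\end{proof}

\begin{exa}
The quotient $F/\Gamma_2(F)$ is the free abelian group on the variables. So $u-v$ is a $W_1$-word if and only if the equation $u=v$ is \emph{balanced}: each variable has the same signed number of occurrences on both sides, where both kinds of inverse change the sign. By Theorem~\ref{thm:FO}, a first-order property is an isoclinism invariant if and only if it can be written with balanced equations only. The following are balanced:
\begin{gather*}
a\circ b=a+b,\qquad (a+b)\circ c=a\circ c-c+b\circ c,\qquad \lambda_{a+b}(c)=\lambda_a\lambda_b(c),\\
a+b\circ c=(a+b)\circ a'\circ(a+c),\qquad \forall a\,\exists b\,\forall c\ \ \lambda_a(c)=b+c-b.
\end{gather*}
We recover the invariance of being trivial, two-sided, $\lambda$-homomorphic, bi-skew and inner \cite{LV,Caranti}.
\end{exa}

In the finite case there is a complete set of numerical invariants.

\begin{notation}
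Let $\overline A$ be finite and $S$ be a finite set of $W$-words in $d$ variables. We write $\Prob_A(S)$ for the proportion of tuples in $\overline A^{\,d}$ at which all the words of $S$ take the value $0\in A$.
\end{notation}

If $A$ is finite, this is the probability that a random tuple of $A^d$ solves the system $S$. The commuting probability of \cite{MY} is $\Prob_A(W_1)$.

\begin{thm}
\label{thm:finite}
Let $W$ be a set of words. Assume that $\overline A$ and $\overline B$ are finite, and that each can be generated by $d$ elements. The following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are $W$-isoclinic.
\item $\Prob_A(S)=\Prob_B(S)$ for every finite set $S$ of $W$-words in $d$ variables.
\item Each of $A$ and $B$ is $W$-isoclinic to a sub skew brace of the other.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, then $\xi$ maps the solutions of $S$ in $\overline A^{\,d}$ bijectively onto those in $\overline B^{\,d}$. This gives (2).

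Assume (2). By inclusion--exclusion, every quantifier-free $W$-formula in the $d$ variables holds for the same proportion of tuples in $\overline A^{\,d}$ and in $\overline B^{\,d}$. Choose a $d$-tuple $\mathbf a$ of $A$ whose image generates $\overline A$. We claim that some $d$-tuple $\mathbf b$ of $B$ is a zero of exactly the same $W$-words as $\mathbf a$.

Suppose not. For each of the finitely many tuples of $\overline B^{\,d}$, choose a formula $w=0$ or $w\neq0$, with $w$ a $W$-word, that fails at this tuple and holds at $\mathbf a$. The conjunction of these formulas has positive proportion in $\overline A^{\,d}$ and proportion zero in $\overline B^{\,d}$. This contradiction proves the claim.

By Proposition~\ref{pro:cover}, the sub skew braces generated by $\mathbf a$ and by $\mathbf b$ are $W$-isoclinic. The first is $W$-isoclinic to $A$ by Lemma~\ref{lem:sub}(1). By symmetry, (3) follows.

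Assume (3), and let $H\subseteq B$ be $W$-isoclinic to $A$. Lemma~\ref{lem:sub}(2) gives $|\overline A|=|\overline H|\leq|\overline B|$, and by symmetry equality holds. Hence $H+M_W(B)=B$, and $B$ is $W$-isoclinic to $H$. This proves (1).
\end{proof}

\begin{exa}
\label{exa:codes}
Single equations do not suffice in Theorem~\ref{thm:finite}, even if any number of variables is allowed. Let $D$ be the dihedral group of order eight, and identify the centre of $D^6$ with $\F_2^6$. For a linear code $K\subseteq\F_2^6$, let $G_K$ be the trivial skew brace on $D^6/K^\perp$. The character group of its commutator subgroup is $K$. For $\chi\in K$, the alternating form $\chi([\cdot,\cdot])$ has rank $2\wt(\chi)$, where $\wt$ is the Hamming weight.

On $G_K$, a $W_1$-word $w$ evaluates as $\prod_{i<j}[x_i,x_j]^{a_{ij}}$ with $a_{ij}\in\F_2$. After a linear change of variables, it becomes a product of $k$ commutators in disjoint pairs of variables, where $k$ depends only on $w$. By orthogonality of characters,
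\[
\Prob_{G_K}(\{w\})=\frac1{|K|}\sum_{\chi\in K}4^{-k\wt(\chi)}.
\]
The codes $\langle110000,001100,000011\rangle$ and $\langle110000,101000,111111\rangle$ both have weights $0,2,2,2,4,4,4,6$, so these probabilities agree for every $w$. An isoclinism would induce a linear isomorphism of the codes preserving weights. There is none, since the vectors of weight two span subspaces of dimensions three and two.
\end{exa}

\section{An application to the Yang--Baxter equation}
\label{section:YB}

By a \emph{solution} $(X,r)$ we mean a non-empty set $X$, possibly infinite, with a bijection $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X\times X$ that satisfies the braid relation and has all $\sigma_x$ and $\tau_x$ bijective. Identifying points with the same pair $(\sigma_x,\tau_x)$ gives the \emph{retraction} $\Ret(X,r)$. The \emph{multipermutation level} $\mpl(X,r)$ is the least $k\geq0$ such that $\Ret^k(X,r)$ has one point, and $(X,r)$ is \emph{multipermutation} if such a $k$ exists. The pairs $(\sigma_x,\tau_x^{-1})$ generate the \emph{permutation skew brace} $\G(X,r)$.

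The \emph{socle length} of a skew brace $A$ is the least $m$ with $\Soc_m(A)=A$, or $\infty$ if there is none. A \emph{cycle base} of $A$ is a non-empty generating set of $A_+$ that is invariant under $\lambda$ and under additive conjugation. The solution associated with $A$ restricts to each cycle base, and it is involutive when $A_+$ is abelian. We use two facts from Castelli and Trappeniers \cite[\S\S2--3]{CT}.
\begin{enumerate}
\item[(a)] The image $Y$ of $X$ in $\G(X,r)$ is a cycle base, and the solution on $Y$ is isomorphic to $\Ret(X,r)$.
\item[(b)] If $Y$ is a cycle base of $A$, then the permutation skew brace of the solution on $Y$ is isomorphic to $A/\Soc_1(A)$, with $y\in Y$ corresponding to its coset.
\end{enumerate}

Write $\G=\G(X,r)$. By (a), (b) and induction, $\Ret^k(X,r)$ is the image of $Y$ in $\G/\Soc_{k-1}(\G)$ for all $k\geq1$. Hence
\begin{equation}
\label{eq:level}
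\mpl(X,r)\leq k\iff Y\text{ lies in one coset of }\Soc_{k-1}(\G).
\end{equation}
When this happens, $\G/\Soc_{k-1}(\G)$ is additively generated by one element fixed by $\lambda$. It is then a trivial skew brace on a cyclic group, so $\Soc_k(\G)=\G$. As in \cite{CT}, it follows that $(X,r)$ is multipermutation if and only if $\G$ has finite socle length $m$, and that in this case
\begin{equation}
\label{eq:bounds}
m\leq\mpl(X,r)\leq m+1.
\end{equation}

The following lemma also follows from Bachiller's construction \cite{Bachiller}. We give a direct proof.

\begin{lem}
\label{lem:realize}
Let $Y$ be a cycle base of $A$. There is a solution $(X,r)$ with $|X|\geq2$ and an isomorphism $\G(X,r)\simeq A$ under which the image of $X$ is $Y$. It is finite if $A$ is finite, and involutive if $A_+$ is abelian.
\end{lem}

\begin{proof}
Let $V=\F_2[A_\circ]$ be the regular module. The additive group $E=V\times A_+$ is a skew brace with $(u,a)\circ(v,b)=(u+av,a\circ b)$. Since $V$ is faithful, $\Soc_1(E)=V\times0$. Now apply (b) to the cycle base $X=V\times Y$ of $E$.
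\end{proof}

\begin{thm}
\label{thm:YB}
Let $n\geq1$ and $A$ be a skew brace of socle length $m$. Consider all the solutions whose permutation skew brace is $n$-isoclinic to $A$. If $m=\infty$, none of them is multipermutation. Otherwise all of them are, and the set $\mathcal L$ of their levels is as follows.
\begin{enumerate}
\item If $m>n$ and the abelian group $A/\Soc_{m-1}(A)$ is cyclic, then $\mathcal L=\{m,m+1\}$.
\item If $m>n$ and this group is not cyclic, then $\mathcal L=\{m+1\}$.
\item If $m\leq n$, then $\mathcal L$ is an interval of integers with maximum $n+1$. For $n=1$ it is $\{0,1,2\}$.
\end{enumerate}
In \textup{(1)} and \textup{(2)}, the levels are attained by solutions that are finite if $A$ is finite, and involutive if $A_+$ is abelian.
\end{thm}

\begin{proof}
Let $\G$ be $n$-isoclinic to $A$. By Proposition~\ref{pro:series}, $\G/\Soc_k(\G)\simeq A/\Soc_k(A)$ for all $k\geq n$. So $\G$ has socle length $m$ if $m>n$, and socle length at most $n$ otherwise. This settles which solutions are multipermutation.

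Let $n<m<\infty$. Then $\mathcal L\subseteq\{m,m+1\}$ by \eqref{eq:bounds}. Lemma~\ref{lem:realize} with $Y=A$ gives a solution of level $m+1$, by \eqref{eq:level}. If the level $m$ occurs, then $A/\Soc_{m-1}(A)\simeq\G/\Soc_{m-1}(\G)$ is cyclic. Conversely, suppose that this quotient is generated by the class of $a$. It is a trivial skew brace on an abelian group, so $Y=a+\Soc_{m-1}(A)$ is a cycle base of $A$. By \eqref{eq:level} and \eqref{eq:bounds}, Lemma~\ref{lem:realize} then gives a solution of level $m$.

Let $m\leq n$. The set $\mathcal L$ is non-empty by Lemma~\ref{lem:realize}, and it is bounded by $n+1$ by \eqref{eq:bounds}. Suppose that a level $k\leq n$ is attained by a solution with permutation skew brace $\G$. Then $\G$ has socle length at most $k$. By Example~\ref{exa:cyclic}, $\G\times N_k$ has socle length exactly $k$, and its projection onto $\G$ is a $W_n$-cover. Lemma~\ref{lem:realize} with $Y=\G\times N_k$ gives a solution of level $k+1$; for $k=0$ we use that $|X|\geq2$. So $\mathcal L$ is an interval with maximum $n+1$. If $n=1$, then $A$ is isoclinic to $0$, and the one-point solution has level $0$.
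\end{proof}

Following \cite{LV}, two solutions are \emph{permutation isoclinic} if their permutation skew braces are isoclinic. The case $n=1$ gives a sharp form of \cite[Theorem 4.3]{LV}, with no finiteness assumption.

\begin{cor}
Let $(X,r)$ and $(X_1,r_1)$ be permutation isoclinic solutions, each with at least two points. If one is multipermutation, then so is the other, and their levels differ by at most one. The levels are equal if $\G=\G(X,r)$ has socle length $m\geq2$ and $\G/\Soc_{m-1}(\G)$ is not cyclic. In every other isoclinism class of multipermutation solutions, two different positive levels occur. \qed
\end{cor}

\end{document}
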